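\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Inner ideals and flag varieties of type $E_7$]{Inner ideals of Brown algebras and flag varieties of type $E_7$}
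\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G41 (14M15 17A30 17A40)}

\begin{abstract}
Garibaldi described the flag varieties of groups of type $E_7$ with
trivial Tits algebras by means of inner ideals in Brown algebras. We
give a short proof, over every field of characteristic $\ne2,3$, which
needs neither octonion computations nor the geometry of type $E_6$.
The eigenvalues of a single operator force every inner ideal to be
conjugate to a sum of weight spaces, and the rest is read off from the
root system.
\end{abstract}

\maketitle

A Brown algebra is a $56$-dimensional algebra with involution whose
underlying space is the smallest nontrivial representation of a group
of type $E_7$. Garibaldi \cite[Thm.~7.5]{G} showed that the flag
varieties of this group parametrize flags of inner ideals in the
algebra. The main difficulty is to prove that the group is transitive
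on the inner ideals of each kind. His proof reduces this to type $E_6$
by a case analysis. It draws on Ferrar's transitivity theorem for
singular elements \cite{Fe}, McCrimmon's classification of inner ideals
in Albert algebras \cite{McC}, the transitivity theorems of Springer and
Veldkamp \cite{SV}, and a duality for subspaces of an Albert algebra.
The stabilizers are then found in octonion coordinates.

Carr and Garibaldi \cite{CG} later constructed the same subspaces from
highest weight theory, realizing the geometries of Tits \cite{Ti}. For
transitivity in type $E_7$ they refer back to \cite{Fe} and \cite{G}.
The idea that inner ideals should describe a building goes back to
Faulkner \cite{Fa}, in characteristic zero. (We rely on the account of
that work in \cite{Co}.) Cohen \cite{Co} established such a
correspondence for inner ideals of Lie algebras in characteristic
$\ne2$, using characterizations of root shadow spaces.

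The proof given here assumes no theorem about orbits or inner ideals.
It makes one computation in the algebra, in Section \ref{backsec}. In
Section \ref{wtsec} we use it to move any inner ideal onto the span of
a set $S$ of weight vectors, one vector at a time. In Section
\ref{idealsec} we find that the stabilizer of this span is the parabolic
subgroup defined by the sum of the weights in $S$. This classifies all
inner ideals, whereas \cite[\S6]{G} treats those which contain a
singular element or have dimension at least $12$. In Section
\ref{flagsec} the same sums of weights settle incidence, and we obtain
Garibaldi's theorem as Theorem \ref{main}. One intersection dimension
in the original statement needs correcting, see Remark \ref{fix}.

Section \ref{formsec} is not needed for Theorem \ref{main}. It gives a
brief proof of the companion result \cite[Thm.~4.15]{G}, which says
that the groups in question are all the simply connected groups of type
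$E_7$ with trivial Tits algebras.

\subsection*{Notational conventions}
Throughout, $F$ is a field of characteristic $\ne2,3$ with separable
closure $F_s$. We use the structure theory of split reductive groups as
in \cite{Bo}. Numbered references to \cite{G} are to its arXiv version,
and we keep its labelling of the Dynkin diagram:
\[
\begin{array}{ccccccccccc}
 & & & & & &6& & & & \\
 & & & & & &|& & & & \\
1&-&2&-&3&-&4&-&5&-&7
\end{array}
\]
The simple roots are $\alpha_i$, the fundamental weights are $\om_i$,
and the Weyl group is $W$. The inner product is scaled so that
$(\beta,\beta)=2$ for every root $\beta$. With this labelling, $\om_1$
is minuscule and $\om_7$ is the highest root.

\section{Background on Brown algebras}\label{backsec}

Let $J$ be the split Albert algebra, with cubic norm $N$, bilinear trace
form $\Tr$, adjoint $j\mapsto j^\#$, and cross product
$j\times k=(j+k)^\#-j^\#-k^\#$. The \emph{split Brown algebra} $\B^d$
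consists of the matrices $x=\smat{a}{j}{j'}{d}$ with $a,d\in F$ and
$j,j'\in J$. Its product is
\[
x_1x_2=\mat{a_1a_2+\Tr(j_1,j_2')}{a_1j_2+d_2j_1+j_1'\times j_2'}
{a_2j_1'+d_1j_2'+j_1\times j_2}{d_1d_2+\Tr(j_2,j_1')},
\]
and its involution $x\mapsto\bar x$ exchanges $a$ and $d$. A
\emph{Brown algebra} is an $F$-algebra with involution $\B$ which
becomes isomorphic to $\B^d$ over $F_s$. Put
\[
\{x,y,z\}:=(x\bar y)z+(z\bar y)x-(z\bar x)y.
\]

\begin{defn}
A subspace $I$ of $\B$ is an \emph{inner ideal} if $\{x,\B,x\}\subseteq I$
for all $x\in I$. A nonzero element $x$ is \emph{singular} if $Fx$ is an
inner ideal. A \emph{singular ideal} is a subspace all of whose nonzero
elements are singular. Singular ideals are evidently inner.
\end{defn}

Choose $s\ne0$ in $\B$ with $\bar s=-s$. It is unique up to a scalar, and
left multiplication by $s$ is bijective. In $\B^d$ we take $s=e-f$, where
$e:=\smat1000$ and $f:=\smat0001$. Define $b(x,y):=(x\bar y-y\bar x)s\in F$
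and
\begin{equation}\label{tdef}
t(x,y,z):=2\{x,sy,z\}-b(y,z)x-b(y,x)z-b(x,z)y.
\end{equation}
Let $G=\Inv(\B)$ be the group of linear automorphisms of $\B$ preserving
$b$ and $t$. We quote the two classical facts which set up the problem.

\begin{enumerate}
\item[(A)] \cite[\S2]{AF} The triple $(\B,b,t)$ is a Freudenthal triple
system. In particular, $b$ is alternating and nondegenerate, and both
$t$ and $b(w,t(x,y,z))$ are symmetric in all their arguments. For $\B^d$
it is the usual triple system of $J$:
\begin{align*}
b(x_1,x_2)&=a_1d_2-a_2d_1+\Tr(j_1,j_2')-\Tr(j_1',j_2),\\
\tfrac1{12}b(x,t(x,x,x))&=(ad-\Tr(j,j'))^2-4\Tr(j^\#,j'^{\#})\\
&\qquad+4aN(j)+4dN(j').
\end{align*}
\item[(B)] \cite{Br}, \cite{Sp} The group $G$ is simple and simply
connected of type $E_7$, and $\B$ is its irreducible representation of
highest weight $\om_1$.
\end{enumerate}

Since $t(x,y,x)=2\{x,sy,x\}-2b(y,x)x$, polarization gives
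\begin{equation}\label{crit}
\text{$I$ is an inner ideal}\iff t(I,I,\B)\subseteq I.
\end{equation}
Hence $G$ permutes the inner ideals, and also the singular ideals.

\subsection*{Weights}
\emph{From here through Corollary \ref{maxcor}, $F$ is separably closed.}
``Conjugate'' means conjugate under $G(F)$.

Fix a maximal torus $T$ of $G$. We recall the standard description of a
minuscule representation, cf.\ \cite[\S VIII.7.3]{Bou}. The weights of
$\B$ form a single $W$-orbit $\Omega=-\Omega$, and $\B$ has a basis of
weight vectors $e_\la$, $\la\in\Omega$. For a root $\beta$ we have
$(\beta,\la)\in\{0,\pm1\}$. A root vector $X_\beta$ sends $e_\la$ to a
nonzero multiple of $e_{\la+\beta}$ if $(\beta,\la)=-1$, and to $0$
otherwise. The root subgroup of $\beta$ consists of the maps $1+cX_\beta$.

Each weight has $(\la,\la)=3/2$, and the difference of two weights is in
the root lattice. So for $\la,\mu\in\Omega$ the number $2(\la,\mu)$ is
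$3$, $1$, $-1$ or $-3$. It is $\pm3$ exactly when $\la=\pm\mu$, and it is
$1$ exactly when $\la-\mu$ is a root. We call it the
\emph{$\mu$-degree} of $e_\la$. Each $\mu\in\Omega$ thus defines a
grading of $\B$. Degrees add under $t$, because $t$ is $T$-equivariant.

\subsection*{A useful lemma}
The following eigenspace decomposition is known, see \cite[\S4]{Fe} and,
in the language of roots, \cite{He}. We include a proof.

\begin{lem}\label{eigen}
For each $\mu\in\Omega$ there is an $f_\mu\in Fe_{-\mu}$ such that the
operator $t(e_\mu,f_\mu,\cdot)$ acts in $\mu$-degrees $3,1,-1,-3$ by the
scalars $-2,-1,1,2$ respectively.
\end{lem}

\begin{proof}
Maximal tori are conjugate and $W$ is transitive on $\Omega$, so it is
enough to treat one torus and one weight. In $\B^d$ we have $sf=-f$ and
\[
\{e,f,x\}=ex+(xe)e-(xf)f=\mat{2a}{0}{j'}{-d}.
\]
Therefore
\begin{equation}\label{Deq}
t(e,f,x)=-2\{e,f,x\}+ae+x-df=\mat{-2a}{j}{-j'}{2d}.
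\end{equation}
Let $\gamma(c)$ multiply the entries $a,j',j,d$ by $c^3,c,c^{-1},c^{-3}$.
By the formulas in (A), $\gamma$ is a cocharacter of $G$. Take $T$
containing its image. Then $e$ and $f$ are weight vectors, and their
weights are opposite, say $\mu$ and $-\mu$, because $b(e,f)=1$.

It remains to see that $\gamma=2\mu$, where the inner product is used to
view $\gamma$ as a vector in the span of the roots. Each of the lists
$(\gamma,\la)$ and $(2\mu,\la)$, for $\la\in\Omega$, has two entries
$\pm3$ and $54$ entries $\pm1$. The quadratic form
$\sum_\la(\cdot,\la)^2$ is $W$-invariant, hence proportional to the
squared length. So $(\gamma,\gamma)=(2\mu,2\mu)=6$. As $(\gamma,2\mu)=6$
too, we get $\gamma=2\mu$.
\end{proof}

\section{Weight vectors in inner ideals}\label{wtsec}

We first see what follows when an inner ideal contains a weight vector,
and then how to produce one.

\begin{lem}\label{graded}
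Let $I$ be an inner ideal containing $e_\mu$. Then
\begin{enumerate}
\item $I$ is a graded subspace for the $\mu$-degree;
\item $X_\beta I\subseteq I$ for every root $\beta$ with $(\beta,\mu)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By \eqref{crit}, $I$ is stable under $t(e_\mu,f_\mu,\cdot)$. The
eigenvalues $-2,-1,1,2$ of this operator are distinct in $F$.

(2): The element $u=1-X_\beta$ of $G(F)$ fixes $e_\mu$, so $uI$ is graded
by (1). If $y\in I$ is homogeneous, the two terms of $uy=y-X_\beta y$ lie
in different degrees. Hence $y\in uI$, that is,
$y+X_\beta y=u^{-1}y\in I$.
\end{proof}

\begin{lem}\label{extract}
Suppose that an inner ideal $I$ contains $x=e_\la+y+z$, where $y$ and $z$
lie in $\la$-degrees $-1$ and $-3$. Then $e_\la\in I$.
\end{lem}

\begin{proof}
In the expansion of $t(x,x,f_\la)$, the terms without $e_\la$ have degree
at most $-5$ and vanish. By Lemma \ref{eigen}, $I$ therefore contains
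\[
x':=-\tfrac12\,t(x,x,f_\la)=e_\la-y-2z.
\]
The same step applied to $x'$ gives $x'':=e_\la+y+4z\in I$. Finally,
$2x+3x'+x''=6e_\la$.
\end{proof}

For $S\subseteq\Omega$, let $V(S)$ be the span of the $e_\la$ with
$\la\in S$. The \emph{support} of a vector is the set of weights at which
it has a nonzero coordinate.

\begin{prop}\label{straight}
Every inner ideal is conjugate to some $V(S)$.
\end{prop}

\begin{proof}
Among the conjugates of the given ideal, choose $I$ so that
$S:=\{\mu\mid e_\mu\in I\}$ is as large as possible. Suppose that
$I\ne V(S)$. Then $I$ has nonzero elements with support disjoint from
$S$. Let $x$ be one with minimal support. By Lemma \ref{graded}(1), $x$
is homogeneous for the $\mu$-degree for every $\mu\in S$.

Pick $\la$ in the support of $x$. After scaling $x$ we can write
\[
x=e_\la+\sum_\beta c_\beta X_\beta e_\la+(\text{terms of negative $\la$-degree}),
\]
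where $\beta$ runs over the roots of the form $\nu-\la$ with $\nu$ in the
support of $x$. Put $u:=\prod_\beta(1-c_\beta X_\beta)$, in any order.
Homogeneity of $x$ gives $(\beta,\mu)=0$ for all $\mu\in S$, so $u$ fixes
these $e_\mu$. Each $X_\beta$ lowers the $\la$-degree by $2$, so $ux$ has
component $e_\la$ in $\la$-degree $3$ and component $0$ in $\la$-degree
$1$. By Lemma \ref{extract}, $uI$ contains $e_\la$ as well as $V(S)$.
This contradicts the choice of $I$.
\end{proof}

\section{Inner ideals and parabolic subgroups}\label{idealsec}

For $S\subseteq\Omega$, put $\s(S):=\sum_{\la\in S}\la$.

\begin{lem}\label{sum}
Let $V(S)$ be an inner ideal, $\s=\s(S)$, and $\beta$ a root.
\begin{enumerate}
\item $X_\beta$ preserves $V(S)$ if and only if $(\beta,\s)\ge0$.
\item If $(\beta,\s)>0$, then $(\beta,\la)\ge0$ for all $\la\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_\pm:=\{\la\in S\mid(\beta,\la)=\pm1\}$, so that
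$(\beta,\s)=|S_+|-|S_-|$.

(1): If $X_\beta$ preserves $V(S)$, then adding $\beta$ injects $S_-$ into
$S_+$. Conversely, suppose $|S_+|\ge|S_-|$. If $S_+$ is nonempty, apply
Lemma \ref{graded}(2). Otherwise $S_-$ is empty too, and $X_\beta$ kills
$V(S)$.

(2): If $S_-$ were nonempty, $X_{-\beta}$ would preserve $V(S)$ by Lemma
\ref{graded}(2), contradicting (1).
\end{proof}

For a set $\Theta$ of nodes, let $P(\Theta)$ be the parabolic subgroup
generated by $T$, the positive root subgroups, and the root subgroups of
the $-\alpha_i$ with $i\notin\Theta$. For a set $K$ of nodes, let $W_K$ be
generated by the simple reflections indexed by $K$.

\begin{eg}[Cf.\ {\cite[\S3]{CG}}]\label{std}
Let $K$ be empty or a connected set of nodes containing $1$, and let
$S=W_K\om_1$. We call the ten resulting subspaces $V(S)$
\emph{standard}. To list them, reflect $\la_1:=\om_1$ successively in
$\alpha_1,\dots,\alpha_5,\alpha_7$. This gives
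\begin{gather*}
\la_2=\om_2-\om_1,\qquad\la_3=\om_3-\om_2,\qquad\la_4=\om_4-\om_3,\\
\la_5=\om_5+\om_6-\om_4,\qquad\la_6=\om_6+\om_7-\om_5,\qquad\la_7=\om_6-\om_7.
\end{gather*}
Put $\la_i':=\om_7-\la_i$ for $i\le6$. The reflection in $\alpha_6$
exchanges $\la_5$ with $\la_6'$ and $\la_6$ with $\la_5'$. We obtain the
following table.
\[
\begin{array}{l|l|c|c|c}
K&S&\dim V(S)&\s(S)&\text{name}\\ \hline
\emptyset&\la_1&1&\om_1&V_1\\
1&\la_1,\la_2&2&\om_2&V_2\\
12&\la_1,\la_2,\la_3&3&\om_3&V_3\\
123&\la_1,\dots,\la_4&4&\om_4&V_4\\
1234&\la_1,\dots,\la_5&5&\om_5+\om_6&\\
12346&\la_1,\dots,\la_5,\la_6'&6&2\om_5&V_5\\
12345&\la_1,\dots,\la_6&6&2\om_6+\om_7&V'\\
123457&\la_1,\dots,\la_7&7&3\om_6&V_6\\
123456&\la_1,\dots,\la_6,\la_1',\dots,\la_6'&12&6\om_7&V_7\\
1234567&\Omega&56&0&\B
\end{array}
\]
\end{eg}

\begin{thm}\label{class}
\begin{enumerate}
\item A nonzero inner ideal $V(S)$ with $\s(S)$ dominant is standard.
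\item Every standard subspace $V(S)$ is an inner ideal. It is singular if
and only if its dimension is at most $7$. Its stabilizer is $P(\Theta)$,
where $\Theta$ is the set of $i$ such that $\om_i$ occurs in $\s(S)$. In
particular, the stabilizer of $V_i$ is $P(i)$.
\item Every nonzero inner ideal is conjugate to exactly one standard
subspace.
\end{enumerate}
\end{thm}

\begin{proof}
(1): Let $L:=\{i\mid(\alpha_i,\s(S))=0\}$. For $i\in L$, both
$X_{\pm\alpha_i}$ preserve $V(S)$ by Lemma \ref{sum}(1), so $W_L$
preserves $S$. If $\la\in S$ is not $\om_1$, then it is not dominant, and
$(\alpha_i,\la)=-1$ for some $i$. By Lemma \ref{sum}(2) we have $i\in L$,
so $W_L$ carries $\la$ to the higher weight $\la+\alpha_i$. Repeating
this, we find that $S=W_L\om_1$. Let $K$ be the connected component of $L$
containing $1$, or the empty set if $1\notin L$. The reflections indexed
by $L\setminus K$ commute with $W_K$ and fix $\om_1$. Hence $S=W_K\om_1$.

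Any $\s(S)$ can be made dominant by $W$. So Proposition \ref{straight}
and (1) give the existence assertion in (3). In particular, proper inner
ideals have dimension at most $12$.

(2): Each $e_\la$ is singular, since $t(e_\la,e_\la,\B)$ lies in
$\la$-degrees $\ge3$. In the first eight rows of the table $K$ is empty
or a path, so any two weights of $S$ differ by a root. If $\la\ne\nu$ are
in $S$, then $X_{\nu-\la}$ sends $e_\la$ to a nonzero multiple of $e_\nu$
and kills the other basis vectors of $V(S)$. A vector of $V(S)$ with
$e_\la$-coordinate $1$ therefore has the form
$\prod_\nu(1+c_\nu X_{\nu-\la})e_\la$, and is singular. Thus these eight
subspaces are singular ideals.

Since $\om_7$ is a root, $(\om_7,\la)\in\{0,\pm1\}$ for all
$\la\in\Omega$. Since weights add under $t$, the $e_\la$ with
$(\om_7,\la)=1$ span a proper inner ideal. It contains $V_7$ and has
dimension at most $12$, so it equals $V_7$. Taking $\la=\la_1$ and
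$\nu=\la_1'$, the vector $e_\nu$ has $\la$-degree $-1$, and
$x=e_\la+e_\nu$ satisfies $t(x,x,f_\la)=-2e_\la+2e_\nu\notin Fx$. So
neither $V_7$ nor $\B$ is singular.

By Lemma \ref{sum}(1), the stabilizer of a standard $V(S)$ contains
$P(\Theta)$ and no further root subgroup. It is therefore $P(\Theta)$.

(3): The ten sets $\Theta$ are distinct, so the ten stabilizers are
pairwise nonconjugate. This gives uniqueness.
\end{proof}

\section{Flag varieties}\label{flagsec}

\subsection*{Incidence}
Call two nonzero inner ideals \emph{compatible} if either
\begin{enumerate}
\item[(a)] one contains the other, or
\item[(b)] one is conjugate to $V_6$, the other is conjugate to $V_5$ or
$V_7$, and their intersection has codimension $1$ in the smaller of the
two.
\end{enumerate}
The table shows that $V_1,\dots,V_7$ are pairwise compatible. Indeed,
\begin{equation}\label{stdinc}
\begin{gathered}
V_1\subset V_2\subset V_3\subset V_4\subset V_5\subset V_7,\qquad V_4\subset V_6,\\
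\dim(V_5\cap V_6)=5,\qquad\dim(V_6\cap V_7)=6.
\end{gathered}
\end{equation}

\begin{lem}\label{simul}
If $I_1,\dots,I_n$ are pairwise compatible, then a single element of
$G(F)$ takes all of them to standard subspaces.
\end{lem}

\begin{proof}
By induction we may assume that $I_1,\dots,I_{n-1}$ are standard. Write
$I_n=gV$ with $V$ standard. The Bruhat decomposition gives $g=pwp'$, where
$p,p'$ are in the standard Borel subgroup and $w$ normalizes $T$. This
Borel subgroup preserves all standard subspaces. So after applying
$p^{-1}$, every $I_i$ has the form $V(S_i)$. Put $\s_i:=\s(S_i)$.

We claim that no root $\beta$ satisfies $(\beta,\s_i)>0>(\beta,\s_j)$. By
Lemma \ref{sum}(2), such a root would be orthogonal to every weight in
$S_i\cap S_j$. Let $S$ be the smaller of $S_i$ and $S_j$, and note that
$(\beta,\s(S))\ne0$. In case (a) we have $S=S_i\cap S_j$, a contradiction.
In case (b), just one weight of $S$ lies outside $S_i\cap S_j$, so
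$(\beta,\s(S))=\pm1$. But by Theorem \ref{class}, $\s(S)$ is $W$-conjugate
to $2\om_5$ or $3\om_6$, so the integer $(\beta,\s(S))$ is divisible by
$2$ or $3$. This proves the claim.

Now use $W$ to make $\s_1+\dots+\s_n$ dominant. If a simple root paired
negatively with one $\s_j$, then by the claim it would pair negatively
with the sum. So every $\s_j$ is dominant, and Theorem \ref{class}(1)
applies.
\end{proof}

\begin{cor}\label{maxcor}
The singular ideal $V_5$ is maximal among singular ideals, and $V'$ lies
in exactly one $7$-dimensional singular ideal.
\end{cor}

\begin{proof}
A singular ideal $I$ properly containing $V_5$ or $V'$ is conjugate to
$V_6$. In the first case the lemma would give $V_5\subset V_6$, which is
false. In the second it gives $g$ with $gV'=V'$ and $gI=V_6$. Then
$g\in P(6,7)\subset P(6)$, so $I=V_6$.
\end{proof}

\subsection*{Flag varieties over the ground field}
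Now let $F$ be arbitrary again. For a set $\Theta$ of nodes, the flag
variety $X(\Theta)$ is the projective $F$-variety of parabolic subgroups
of $G$ of type $\Theta$. (It is defined over $F$ because the Dynkin
diagram has no symmetries.) Its $F_s$-points are the $G(F_s)$-conjugates
of $P(\Theta)$, with the natural Galois action \cite[\S5]{BT}.

\begin{defn}
Let $\B$ be a Brown algebra. An \emph{$i$-space} of $\B$ is
\begin{itemize}
\item an $i$-dimensional singular ideal, for $i=1,2,3,4$;
\item a $6$-dimensional maximal singular ideal, for $i=5$;
\item a $7$-dimensional singular ideal, for $i=6$;
\item a $12$-dimensional inner ideal, for $i=7$.
\end{itemize}
A $5$-space and a $6$-space are \emph{incident} if they meet in dimension
$5$. A $6$-space and a $7$-space are incident if they meet in dimension
$6$. For all other pairs of types, incidence means that one space
contains the other. A \emph{flag of type $\Theta$} is a pairwise incident
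family $(I_i)_{i\in\Theta}$ in which $I_i$ is an $i$-space.
\end{defn}

\begin{thm}[Garibaldi]\label{main}
Let $\B$ be a Brown $F$-algebra, $G=\Inv(\B)$, and $\Theta$ a set of
nodes. For every field extension $E/F$, taking stabilizers is a
$G(E)$-equivariant bijection
\[
\{\text{flags of type $\Theta$ in $\B\otimes_FE$}\}\longrightarrow X(\Theta)(E).
\]
In particular, the points of $X(i)$ are the $i$-spaces, and two such
spaces are incident exactly when the intersection of their stabilizers is
parabolic.
\end{thm}

\begin{proof}
As $\B\otimes E$ is a Brown $E$-algebra, we may assume that $E=F$.

Suppose first that $F=F_s$. By Theorem \ref{class} and Corollary
\ref{maxcor}, the $i$-spaces are exactly the conjugates of $V_i$. By
\eqref{stdinc} and Lemma \ref{simul}, the flags of type $\Theta$ are
exactly the conjugates of $(V_i)_{i\in\Theta}$. The stabilizer of this
flag is $\bigcap_{i\in\Theta}P(i)=P(\Theta)$. Parabolic subgroups are
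their own normalizers, so we have the asserted bijection.

For general $F$, the bijection over $F_s$ commutes with the Galois group.
The Galois-stable subspaces of $\B\otimes F_s$ are those of the form
$I\otimes F_s$ with $I\subseteq\B$. It is thus enough to check that $I$ is
an $i$-space if and only if $I\otimes F_s$ is one. Being inner is
unaffected by scalar extension, by \eqref{crit}. So is being singular,
which means that $t(x,x,v)\wedge x=0$ for all $x\in I$ and $v\in\B$: this
expression is linear in $v$ and cubic in $x$, and $|F|>3$. Finally, let
$I$ be a $6$-dimensional singular ideal. If $I$ is not maximal, then
neither is $I\otimes F_s$. If $I\otimes F_s$ is not maximal, then by
Corollary \ref{maxcor} it lies in a unique $7$-dimensional singular ideal.
That ideal is Galois-stable and descends to $F$, so $I$ is not maximal.
\end{proof}

\begin{rmk}\label{fix}
In \cite[Thm.~7.5]{G}, incident $5$- and $6$-spaces are said to meet in
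dimension $4$. That is the projective dimension of the intersection. Its
dimension as a vector space is $5$, by \eqref{stdinc}. The representatives
$W_5$ and $W_6$ used in the proof there also meet in dimension $5$.
\end{rmk}

\section{Brown algebras and twisted forms of $E_7$}\label{formsec}

We finish by identifying the groups to which Theorem \ref{main} applies.
Brown algebras $\B$ and $\B'$ are \emph{isotopic} if there are linear
bijections $h,k\colon\B\to\B'$ with $h\{x,y,z\}=\{hx,ky,hz\}$. A
\emph{similarity} of triple systems, with multiplier $c\in F^*$, is a
linear bijection $h$ such that
\[
b'(hx,hy)=c\,b(x,y)\quad\text{and}\quad t'(hx,hy,hz)=c\,h\,t(x,y,z).
\]
The open orbit argument below is a standard one, associated with Rost;
see \cite[\S3]{G:Rost}.

\begin{thm}[{\cite[Thm.~4.15]{G}}]
The map $\B\mapsto\Inv(\B)$ is a bijection from isotopy classes of Brown
$F$-algebras to isomorphism classes of simply connected $F$-groups of type
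$E_7$ with trivial Tits algebras.
\end{thm}

\begin{proof}
Let $G=\Inv(\B^d)$. The group of similarities of the split triple system
is the connected group $H=\Gm\cdot G$, and $H/\Gm=\Aut(G)$. In the exact
sequence
\[
H^1(F,H)\longrightarrow H^1(F,\Aut(G))\longrightarrow\Br(F),
\]
the first map is injective by Hilbert's Theorem 90. The second sends a
form of $G$ to the class of its Tits algebra for the weight $\om_1$
\cite[\S27]{KMRT}. So the groups in the statement correspond to similarity
classes of forms of the split triple system. Two things remain to be
shown.

\emph{Similarity is the same as isotopy.} By \eqref{tdef}, a similarity
$h$ gives an isotopy with $k(sy)=c^{-1}s'h(y)$. Conversely, \eqref{tdef}
and the symmetry of $t$ give
\[
\{x,sy,z\}-\{z,sy,x\}=b(x,z)y.
\]
Given an isotopy $(h,k)$, define $\ell$ by $s'\ell(y)=k(sy)$. Applying $h$
to the displayed identity yields $b'(hx,hz)\ell(y)=b(x,z)h(y)$. Hence
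$h=c\ell$ and $b'(hx,hz)=c\,b(x,z)$ for some $c\in F^*$. By \eqref{tdef},
$h$ is a similarity.

\emph{Every form $M$ of the split triple system is similar to that of a
Brown algebra.} We first show that any $h\in H(F_s)$ fixing $1=e+f$ is an
automorphism of the algebra with involution. Let $c$ be its multiplier.
By \eqref{Deq}, $t(1,1,1)=-6s$, so $hs=c^{-1}s$. Since $b(1,s)\ne0$, this
forces $c=\pm1$. The algebra automorphism
$\smat{a}{j}{j'}{d}\mapsto\smat{d}{j'}{j}{a}$ has multiplier $-1$, so we
may assume that $c=1$. Then $h$ fixes $e$ and $f$, and by \eqref{Deq} it
acts separately on the entries $j$ and $j'$. By (A) it preserves
$\Tr(j,j')$, $N(j)$ and $N(j')$. Since $\Tr(j_1\times j_2,j_3)$ is the full
polarization of $N$, the map $h$ respects the product of $\B^d$, and it
visibly respects the involution.

If $F$ is finite, then $H^1(F,H)$ is trivial by Lang's theorem, so assume
that $F$ is infinite. In the notation of Lemma \ref{eigen} and its proof,
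the vectors $X_\beta(e+f)$ span the parts of $\mu$-degree $\pm1$. The
scalars and $\gamma$ contribute the tangent vectors $e+f$ and $3(e-f)$. So
the orbit map $h\mapsto h(1)$ from $H$ to $\B^d$ is smooth, and
$H(F_s)\cdot1$ is the set of $F_s$-points of a dense open subset. As $M$ is
Zariski dense in $M\otimes F_s$, there is a similarity
$h\colon\B^d\otimes F_s\to M\otimes F_s$ with $h(1)\in M$. The cocycle
$\tau\mapsto h^{-1}\circ{}^\tau h$ represents $M$ and its values fix $1$.
They are therefore automorphisms of $\B^d\otimes F_s$, and twisting $\B^d$
by this cocycle gives the required Brown algebra.
\end{proof}

\end{document}
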